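\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}

\title{Temporal connectivity of vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a random temporal graph, the edges of a host graph carry independent random time-stamps, and information travels along paths whose time-stamps increase. We prove that the existence of such a path between every ordered pair of vertices has a sharp threshold on \emph{every} sequence of finite vertex-transitive hosts. No assumption is made on degree, diameter or expansion. We also obtain laws of large numbers for the duration of random gossip and for the diameter in exponential first-passage percolation, on all connected vertex-transitive graphs. By contrast, the appearance of a percolation cluster of a given density can have a coarse threshold on such graphs.
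\end{abstract}

\maketitle

\section{Introduction}

A \emph{temporal graph} consists of a finite simple graph $G$, called the host, and a collection of \emph{contacts}. Each contact lies on an edge of $G$ and has a real \emph{time-stamp}. A \emph{temporal path} is a path whose successive edges carry contacts with increasing time-stamps. A vertex is a \emph{temporal source} if it has a temporal path to every other vertex, and the graph is \emph{temporally connected} if all its vertices are sources.

We consider the following random model. Fix an integer $m\ge1$, put $m$ contacts on each edge of $G$, and give all contacts independent uniform time-stamps in $[0,1]$. Let $\G(p)$ be the temporal graph formed by the contacts with time-stamp at most $p$. When $m=1$, this amounts to keeping each edge with probability $p$ and ordering the retained edges uniformly at random. When $p=s/m$ and $m\to\infty$, each edge rings according to a Poisson process on $[0,s]$. This is \emph{random gossip}: each vertex starts with its own secret, the ends of a ringing edge share all they know, and temporal connectivity means that everyone has learned everything.

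The complete graph $K_n$ is well understood. Boyd and Steele \cite{BS} and Haigh \cite{Haigh} showed that random gossip takes about $\frac32n\log n$ calls. Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ} proved that for $m=1$ temporal connectivity has a sharp threshold at $3\log n/n$; see also Becker et al.\ \cite{Becker}. Janson \cite{Janson} found the same value for the diameter of $K_n$ with exponential edge lengths. Other hosts of mean-field type have recently been treated by Burova, Lugosi and Perarnau \cite{BLP}, by Burova and Calvillo \cite{BC} and, for first-passage percolation, by Dey and Kim \cite{DK}.

Geometry changes the picture. Brandenberger, Donderwinkel, Kerriou, Lugosi and Mitchell \cite{BDKLM} showed that random geometric graphs need polynomially large degree to be temporally connected, because information has to cover a long distance. They found the order of magnitude of the threshold and conjectured that it is sharp. This raises the question of whether sharpness depends on the mechanism that sets the threshold. Our main result is that homogeneity of the host is all that is needed.

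\begin{thm}\label{thm:main}
For every $\e\in(0,1)$ there is $n_0$ such that the following holds. Let $G$ be a vertex-transitive graph with at least $n_0$ vertices, let $m\ge1$, and let $(1+\e)p\le1$. If $\G(p)$ is temporally connected with probability at least $\e$, then $\G((1+\e)p)$ is temporally connected with probability at least $1-\e$.
\end{thm}

Since $n_0$ does not depend on $m$, we may let $m\to\infty$. This gives the first part of the next theorem. The second part has nearly the same proof.

\begin{thm}\label{thm:lln}
Let $(G_j)$ be connected vertex-transitive graphs whose numbers of vertices tend to infinity. Let $T_j$ be either
\begin{enumerate}[label=(\roman*)]
\item the time at which random gossip on $G_j$ is complete, or
\item the diameter of $G_j$ when its edges have independent standard exponential lengths.
\end{enumerate}
Then $T_j/\operatorname{median}(T_j)\to1$ in probability.
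\end{thm}

These theorems apply to all Cayley graphs. For example, join two points of the discrete torus $(\mathbb Z/L\mathbb Z)^D$ when their distance is at most $r$, and take $m=1$. Then $\G(p)$ is the model of \cite{BDKLM} with kernel $p\mathbf 1_{[x\le1]}$ and with lattice points in place of random points. Theorem~\ref{thm:main} gives a sharp threshold in $p$, uniformly in the side length, the radius and the dimension.

Some homogeneity is necessary: on two cliques joined by one edge, the gossip time converges to an exponential variable. On the other hand, sharpness is not a formal consequence of symmetry. The theorem of Friedgut and Kalai \cite{FK} gives sharp thresholds for symmetric increasing events on $n$ vertices only when $p\ge n^{-o(1)}$. For smaller $p$ there are natural counterexamples, such as containing a triangle in $K_n$, or having a cluster with more than half of the vertices in $K_n\mathbin\square K_2$.

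The closest earlier work concerns ordinary percolation. Easo and Hutchcroft \cite{EH} determined the transitive graphs on which clusters of a given density appear sharply, and Easo \cite{Easo} determined those that have a percolation threshold. Both answers involve exceptional families, whereas Theorem~\ref{thm:main} has none. For first-passage percolation, Aldous \cite{Aldous} showed that the distance between two given vertices of any graph is concentrated exactly when the longest edge of the geodesic is negligible. Benjamini and Tessera \cite{BT} obtained concentration for all pairs at once under growth assumptions.

We follow Friedgut's scheme for proving sharpness \cite{Hunting}. By a theorem of Bourgain, a coarse threshold is caused by \emph{boosters}: bounded sets of contacts whose presence noticeably raises the probability of temporal connectivity. One would like to show that a small increase of $p$ creates a booster. This can fail, because a booster may be as rare as a triangle in $G(n,1/n)$. The main new step is to show that a small increase of $p$ can always \emph{imitate} the boosters. We do this separately for each pair of vertices, by replacing some booster edges with short walks. The resulting paths overlap so little that a union bound over all pairs is possible.

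The method does not locate the threshold, and we give no rate of convergence. A graph on random points is not vertex-transitive, so the conjecture of \cite{BDKLM}, as stated there, is not a special case of our results. We also leave open whether the event that a given vertex is a source has a sharp threshold on every transitive host.

Section~\ref{sec:boosters} extracts a well-spread family of boosters from a coarse threshold. Section~\ref{sec:sprinkling} imitates them and completes both proofs.

\section{Coarse thresholds: $\G(p)$ contains boosters}\label{sec:boosters}

Let $F(p)$ be the probability that $\G(p)$ is temporally connected. From now on we suppose that Theorem~\ref{thm:main} fails for some $\e$. Then there is a sequence of vertex-transitive graphs, with $n\to\infty$ vertices and degree $d$, and parameters $m,p_0$, such that $F(p_0)\ge\e$ and $F((1+\e)p_0)<1-\e$. We pass to subsequences freely. The letters $c,C$ denote positive constants that do not depend on $n$. For a sequence $\gamma$ and a set $J$ of positions, $\gamma_J$ is the corresponding subsequence.

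Let $p$ maximise $F(p)-2(p-p_0)/(\e p_0)$ on $[p_0,(1+\e)p_0]$. Then $p\le(1+\e/2)p_0$, so $(1+\e/3)p\le(1+\e)p_0\le1$. With $K=3/\e$ we get
\begin{equation}\label{eq:flat}
\e\le F(p)\le1-\e,\qquad F((1+s)p)\le F(p)+Ks\quad(0\le s\le\e/3).
\end{equation}
The expected number of temporal paths with $j$ edges from a given vertex is at most $(mpd)^j/j!$. Hence $\e n\le e^{mpd}$, that is,
\begin{equation}\label{eq:log}
mpd\ge\log(\e n).
\end{equation}
The aim of this section is the following proposition. Its condition (a) says that the law of $\Gamma$ is spread, in the terminology of \cite{FKNP}.

\begin{prop}\label{prop:boosters}
There are constants $\delta>0$, $\theta\in(0,\e/6)$ and $k\ge1$ with
\begin{equation}\label{eq:theta}
F((1+2\theta)p)\le F(p)+\delta/8
\end{equation}
and the following property. Along a subsequence, there are $p'\in[p,(1+\theta)p]$, times $0<s_1<\dots<s_k<p'$, and a random sequence $\Gamma$ of $k$ edges with automorphism-invariant law, such that:
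\begin{enumerate}[label=(\alph*)]
\item $\p{\Gamma_J=f}\le C(mp)^{|J|}$ for all $J$ and $f$;
\item for every possible value $(e_1,\dots,e_k)$ of $\Gamma$, there are distinct contacts on $e_1,\dots,e_k$ such that, when they are given time-stamps $s_1,\dots,s_k$, the graph $\G(p')$ is temporally connected with probability at least $F(p)+\delta$.
\end{enumerate}
\end{prop}

We use Bourgain's theorem \cite[Appendix]{Friedgut} for general product spaces.

\begin{thm}[Bourgain]\label{thm:bourgain}
For all $a,B>0$ there are $k_0,\delta>0$ with the following property. Let $\chi$ be a $\{0,1\}$-valued function of i.i.d.\ variables $X_1,\dots,X_N$, with $\operatorname{Var}\chi\ge a$ and
\[
\sum_{i}\p{\chi\text{ changes when }X_i\text{ is resampled}}\le B.
\]
Then, with probability at least $\delta$, there is a set $T$ of at most $k_0$ coordinates with $|\E[\chi\mid X_T]-\E\chi|\ge\delta$.
\end{thm}

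This form is in \cite[Section~10.5]{OD}, where it is written for finite spaces and $a=0.01$. The value of $a$ affects only the constants. These do not depend on the space, so the general case follows by approximation, as in \cite[Remark~1.1]{Hatami}.

\begin{proof}[Proof of Proposition~\ref{prop:boosters}]
For a contact $b$ with time-stamp $\tau_b$, let $X_b=\tau_b/p$ if $\tau_b\le p$, and let $X_b$ be the symbol ``absent'' otherwise. Let $\chi$ be the indicator of temporal connectivity of $\G(p)$. Let $\pi_b$ be the probability that $b$ is present and that deleting it changes $\chi$.

For fixed relative time-stamps, $\chi$ is increasing in the set of present contacts. Russo's formula and \eqref{eq:flat} therefore give $\sum_b\pi_b=pF'(p)\le K$. Resampling $X_b$ changes $\chi$ with probability at most $2\pi_b$. So Theorem~\ref{thm:bourgain} applies, with $k_0,\delta$ depending only on $\e$. Choose $\theta=\min(\e/7,\delta/(16K))$, which gives \eqref{eq:theta}.

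Every edge orbit has at least $n/2$ edges, so $\pi_b\le2K/n$. Also $1-p\ge\e/4$. Deleting the contacts of $T$ one at a time, we find that for $|T|\le k_0$,
\[
\E[\chi\mid X_T]\ge\E[\chi\mid T\text{ absent}]\ge F(p)-(1-p)^{-k_0}\sum_{b\in T}\pi_b=F(p)-o(1).
\]
The deviation in Theorem~\ref{thm:bourgain} is thus upward. Removing absent contacts from $T$ can only increase $\E[\chi\mid X_T]$. Hence, with probability at least $\delta$, there is a nonempty set $T$ of at most $k_0$ present contacts with $\E[\chi\mid X_T]\ge F(p)+\delta$.

We next make the time-stamps deterministic. Take distinct contacts $\mathbf b=(b_1,\dots,b_k)$ and gaps $\mathbf a=(a_0,\dots,a_k)$ of total length at most $1$. Let $\phi(\mathbf b,\mathbf a)$ be the probability that $\G(a_0+\dots+a_k)$ is temporally connected when $b_i$ has time-stamp $a_0+\dots+a_{i-1}$ for each $i$. Every other contact falls in gap $i$ with probability $a_i$, and the contacts in a gap are uniformly ordered. So $\phi$ is increasing in each $a_i$.

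List the contacts of $T$ in order of time, and round each of the gaps they leave in $[0,p]$ up to a multiple of $\theta p/(k_0+1)$. There are boundedly many outcomes. Hence there is a fixed $\mathbf a$, of total length $p'\in[p,(1+\theta)p]$, such that with probability at least $c$ the graph $\G(p)$ contains all contacts of some $\mathbf b$ with $\phi(\mathbf b,\mathbf a)\ge F(p)+\delta$.

Condition on this event, choose such a $\mathbf b$ uniformly, and let $\Gamma$ be its sequence of edges. The law of $\Gamma$ is invariant, and (b) holds with $s_i=a_0+\dots+a_{i-1}$. The event $\Gamma_J=f$ requires $|J|$ distinct contacts on the edges of $f$ to be present, which gives (a).
\end{proof}

Put $p''=p'+\theta p$. Cut $[0,p']$ at $s_1,\dots,s_k$ and insert an interval of length $\theta p/k$ at each cut. This identifies $[0,p'']$ with $[0,p']$ together with $k$ \emph{windows} $W_1,\dots,W_k$. Let $\omega$ consist of the contacts of $\G(p'')$ outside the windows. It is a copy of $\G(p')$.

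\begin{lem}\label{lem:small}
We have $mp\to0$.
\end{lem}

\begin{proof}
Suppose that $mp\ge c$ along a subsequence. Fix a possible value $\gamma=(e_1,\dots,e_k)$ of $\Gamma$. Let $Z_\gamma$ count the sequences of contacts on $e_1,\dots,e_k$ that lie in $W_1,\dots,W_k$ respectively. Then $\E Z_\gamma\ge c(mp)^k$ and
\[
\E Z_\gamma^2\le\sum_{j=0}^k\binom kj(mp)^{2k-j}\le C(\E Z_\gamma)^2.
\]
Let $\chi''$ be the indicator of temporal connectivity of $\G(p'')$. Given that a particular sequence is counted by $Z_\gamma$, the mean of $\chi''$ is at least $F(p)+\delta$, by (b). So \eqref{eq:theta} gives $\operatorname{Cov}(\chi'',Z_\gamma/\E Z_\gamma)\ge\delta/2$.

A random automorphism maps one given edge to another with probability at most $2/n$. We can therefore choose $N\ge n/(2k^2)$ pairwise edge-disjoint images of $\gamma$. Their counts are independent, so summing the covariances and applying Cauchy--Schwarz gives $N\delta/2\le C\sqrt N$. This is a contradiction.
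\end{proof}

\section{Sprinkling: $\G(p'')$ temporally connected}\label{sec:sprinkling}

Take $\Gamma$ independent of $\omega$. Let $\omega+\Gamma$ be obtained from $\omega$ by adding a contact at time $s_i$ on the $i$th edge of $\Gamma$, for each $i$. Call $\omega$ \emph{repairable} if
\[
\p{\omega+\Gamma\text{ is temporally connected}\mid\omega}\ge\delta/4.
\]
In this section we show that the contacts in the windows do the work of $\Gamma$.

\begin{prop}\label{prop:repair}
Along a subsequence, the probability that $\omega$ is repairable and $\G(p'')$ is not temporally connected is $o(1)$.
\end{prop}

This implies Theorem~\ref{thm:main}. Indeed, by Proposition~\ref{prop:boosters}, the probability that $\omega+\Gamma$ is temporally connected and $\omega$ is not is at least $F(p)+\delta-F(p')\ge\delta/2$. So, with probability at least $\delta/4$, the configuration $\omega$ is repairable but not temporally connected. Proposition~\ref{prop:repair} then gives $F(p'')\ge F(p')+\delta/4-o(1)$, contradicting \eqref{eq:theta}.

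\subsection{From boosters to spread routes}

Divide each window into $27$ \emph{slots} of length $\ell=\theta p/(27k)$. Put
\[
q=1-(1-\ell)^m,\qquad t=qd.
\]
Thus $q$ is the probability that a given edge has a contact in a given slot. By Lemma~\ref{lem:small} and \eqref{eq:log}, we have $cmp\le q\le mp$ and $t\ge c\log n$.

Let $\kappa$ be the average of $k+1$ laws on oriented edges: those of the $k$ edges of $\Gamma$, oriented at random, and the uniform law. It is invariant under automorphisms and under reversal. By transitivity, each endpoint of a $\kappa$-random edge is uniform. In particular,
\[
\frac{c}{nd}\le\kappa(e)\le\frac1n\qquad\text{for every oriented edge }e.
\]

Fix $\omega$, vertices $x,y$, and windows $W_{i_1},\dots,W_{i_h}$ in increasing order. A \emph{route} from $x$ to $y$ is a sequence of walks $(R_1,\dots,R_h)$ in $G$ for which $\omega$ contains the following temporal paths, possibly with no edges:
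\begin{itemize}
\item from $x$ to the start of $R_1$, before $W_{i_1}$;
\item from the end of $R_j$ to the start of $R_{j+1}$, between $W_{i_j}$ and $W_{i_{j+1}}$;
\item from the end of $R_h$ to $y$, after $W_{i_h}$.
\end{itemize}
If each $R_j$ can be traversed during $W_{i_j}$, then $\G(p'')$ has a temporal walk from $x$ to $y$, and hence a temporal path.

The boosters will supply a random route whose walks are single edges, and which is spread only up to a constant factor. The next lemma improves it by an unbounded factor. For a nonempty sequence $f$ of oriented edges, set
\[
w(f)=t^{-2}+\max_{e\in f}\frac{\kappa(e)}{q}.
\]

\begin{lem}\label{lem:spread}
Let $\gamma=(e_1,\dots,e_h)$, with $e_j=(u_j,v_j)$, be a random sequence of oriented edges such that, for all $j,e,J,f$,
\begin{equation}\label{eq:hyp}
\p{e_j=e}\le A\kappa(e),\qquad\p{\gamma_J=f}\le Aq^{|J|}.
\end{equation}
Then there is a random sequence of walks $(R_1,\dots,R_h)$, with deterministic lengths in $\{1,3\}$, whose list of edges $\xi$ has the following properties. Here $C$ depends only on $A,h,k$.
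\begin{enumerate}[label=(\roman*)]
\item The law of the start of $R_1$ is at most $C$ times that of $u_1$. The end of $R_j$ and the start of $R_{j+1}$ form a possible value of $(v_j,u_{j+1})$. The end of $R_h$ is a possible value of $v_h$.
\item $\p{\xi_j=e}\le C\kappa(e)$ for all $j$ and $e$.
\item $\p{\xi_J=f}\le Cq^{|J|}w(f)$ for all nonempty $J$ and all $f$.
\end{enumerate}
\end{lem}

By (i), if $\gamma$ is always a route from $x$ to $y$, then so is $(R_1,\dots,R_h)$.

\begin{proof}
We use induction on $h$. It suffices to construct a measure of total mass at least $c$ with these properties, since it can then be normalised. For a variable $Y$ determined by $\gamma$, write $P(Y)$ for the probability of the value that $Y$ takes. Note that $P(u_j),P(v_j)\le A/n$, and that $1/d\le q$ for large $n$.

\smallskip
\emph{Step 1: finding the first bottleneck.}
For each $J\subseteq\{2,\dots,h\}$, the ratio
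\[
\frac{P(e_1)\,P(v_1,\gamma_J)}{P(v_1)\,P(e_1,\gamma_J)}
\]
has expectation at most $1$. With probability at least $1/2$, all these ratios are at most $2^h$. In that case \eqref{eq:hyp} gives
\begin{equation}\label{eq:typical}
nP(e_1)P(v_1,\gamma_J)\le Cq^{1+|J|}\qquad\text{for all }J\subseteq\{2,\dots,h\}.
\end{equation}
Call a nonempty set $J\subseteq\{2,\dots,h\}$ \emph{tight} for $\gamma$ if $P(\gamma_J)>q^{|J|}t^{-2}$. Let $J^*$ be a tight set whose least element $i$ is as small as possible. If there is no tight set, put $J^*=\emptyset$ and $i=h+1$. There is an event $\A$ of probability at least $2^{-h}$ on which \eqref{eq:typical} holds and $J^*$ is constant. We fix this $J^*$ and $i$.

\smallskip
\emph{Step 2: a detour after the first edge.}
Define a measure $\mu$ on triples $(\gamma',z,\gamma)$, where $z$ is a vertex. The triple has mass $nd^{-2}P(\gamma')P(\gamma)$ if
\[
\gamma',\gamma\in\A,\qquad v_1'\sim z\sim v_1,\qquad P(e_1')\le P(e_1),
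\]
and mass zero otherwise. Without the last condition, the total mass would be
\[
n\sum_z\Big(\frac1d\sum_{v\sim z}\p{\A,\ v_1=v}\Big)^2\ge\p{\A}^2,
\]
by Cauchy--Schwarz. By symmetry, the last condition removes at most half of it.

Let $R$ be the walk $u_1',v_1',z,v_1$, and let $I\subseteq\{1,2,3\}$ index some of its edges. For $J\subseteq\{2,\dots,h\}$ and any value $\gamma_0$ of $\gamma$, we claim that
\begin{align}
\mu(R_I=g)&\le Cd^{1-|I|}\max_{e\in g}\kappa(e)&&\text{if }I\ne\emptyset,\label{eq:one}\\
\mu(R_I=g,\ \gamma=\gamma_0)&\le Cd^{-|I|}P(\gamma_0)\mathbf 1_{\A}(\gamma_0)&&\text{if }|I|\le2,\label{eq:two}\\
\mu(R=g,\ \gamma_J=f)&\le Cq^{3+|J|}t^{-2}.\label{eq:three}
\end{align}

Each value of $R$ has mass at most $AP(e_1')d^{-2}\le A^2\kappa(e_1')d^{-2}$. So the start of $R$ satisfies the bound in (i). Moreover, up to a constant, $R$ is dominated by a $\kappa$-random edge followed by two steps of simple random walk. This gives \eqref{eq:one}.

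With $\gamma=\gamma_0$ fixed, each choice of $(v_1',z)$ has mass at most $Ad^{-2}P(\gamma_0)$. At most $d^{2-|I|}$ choices are compatible with $R_I=g$. This gives \eqref{eq:two}.

Finally, $R=g$ prescribes values $e_1'=e$ and $v_1=v$. The left side of \eqref{eq:three} is at most $nd^{-2}\p{e_1=e}\p{v_1=v,\gamma_J=f}$. If it is nonzero, some $\gamma\in\A$ has $v_1=v$, $\gamma_J=f$ and $P(e_1)\ge\p{e_1=e}$. Applying \eqref{eq:typical} to this $\gamma$ gives the bound $Cd^{-2}q^{1+|J|}$, which is \eqref{eq:three}.

Now consider the prefix $\zeta=(R,e_2,\dots,e_{i-1})$ under $\mu$. It satisfies (ii) by \eqref{eq:one} and \eqref{eq:two}. To check (iii), prescribe $R_I$ and $\gamma_J$, with $J\subseteq\{2,\dots,i-1\}$. If $J=\emptyset$, use \eqref{eq:one}. If $|I|=3$, use \eqref{eq:three}. Otherwise use \eqref{eq:two} and the fact that $J$ is not tight on $\A$. This finishes the proof when $J^*=\emptyset$, and in particular when $h=1$.

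\smallskip
\emph{Step 3: restarting at the bottleneck.}
Suppose that $J^*\ne\emptyset$. We show that the prefix remains spread when $u_i$ is prescribed. For all $I$ and all $J\subseteq\{2,\dots,i-1\}$,
\begin{equation}\label{eq:cond}
\mu(R_I=g,\ \gamma_J=f,\ \gamma_{J^*}=f^*)\le Cq^{|I|+|J|}\p{\gamma_{J^*}=f^*}.
\end{equation}
If $|I|\le2$ and $J=\emptyset$, this follows from \eqref{eq:two}. In every other case the left side is at most $Cq^{|I|+|J|+|J^*|}t^{-2}$. For $|I|=3$ this is \eqref{eq:three}. For $|I|\le2$ and $J\ne\emptyset$ it follows from \eqref{eq:two}, because $J\cup J^*$ has least element below $i$ and so is not tight. If the left side is nonzero, then tightness of $J^*$ gives $q^{|J^*|}t^{-2}<\p{\gamma_{J^*}=f^*}$. This proves \eqref{eq:cond}.

Sum \eqref{eq:cond} over those $f^*$ whose first edge starts at $u$. For every set $H$ of positions in the prefix, including the empty set, we obtain
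\begin{equation}\label{eq:prefix}
\mu(\zeta_H=g,\ u_i=u)\le Cq^{|H|}/n.
\end{equation}

By \eqref{eq:two}, the suffix $(e_i,\dots,e_h)$ under the normalisation of $\mu$ satisfies \eqref{eq:hyp} with a larger constant. Let $\xi'$ be obtained from it by the induction hypothesis, and let $\sigma$ be the law of its starting vertex. With $\rho(u)=\mu(u_i=u)$, we have $\sigma\le C\rho$ and $\rho\le C/n$.

We glue the two parts. Give a prefix $g$, followed by a value $g'$ of $\xi'$ starting at $u$, the mass
\[
n\,\mu(\zeta=g,\ u_i=u)\,\p{\xi'=g'}.
\]
The total mass is $n\sum_u\rho(u)\sigma(u)\ge cn\sum_u\sigma(u)^2\ge c$. Since $n\sigma\le C$, the marginal of the prefix is at most $C$ times its marginal under $\mu$. So the bounds of Step~2 persist for positions in the prefix. For sets of positions that meet the suffix, (ii) and (iii) follow from \eqref{eq:prefix} and the corresponding bounds for $\xi'$. Property (i) holds at the junction because the end of the prefix and $u$ come from the same value of $\gamma$.
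\end{proof}

We now turn spread routes into temporal paths. Condition on $\omega$ and on the contacts in some set of slots, possibly empty, which we call \emph{revealed}. An edge is \emph{used} if it has a contact in $\omega$ or in a revealed slot.

\begin{lem}\label{lem:janson}
Let $\xi$ be the list of edges of a random route from $x$ to $y$, whose law may depend on the revealed information. Assign its positions to fixed distinct slots, in increasing order, with each walk inside its window. Call a position \emph{free} if its slot is not revealed. Suppose that:
\begin{enumerate}[label=(\alph*)]
\item there is a free position, and the edges at free positions are unused;
\item the edge at any other position has a contact in its slot;
\item $\p{\xi_J=f}\le q^{|J|}/\lambda$ for all $f$ and all nonempty sets $J$ of free positions.
\end{enumerate}
Then the conditional probability that $\G(p'')$ has no temporal path from $x$ to $y$ is at most $e^{-c\lambda}$.
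\end{lem}

\begin{proof}
Ignore the unrevealed contacts on used edges, and consider only paths that take at most one step in each slot. We compare with the model in which each unused edge is open in each unrevealed slot independently with probability $q$. Following McDiarmid's coupling \cite{McD}, we change the law of one edge $e$ at a time.

A path uses $e$ at most once. So, given all other edges, either a path from $x$ to $y$ exists regardless of $e$, or one exists exactly when $e$ is open in at least one of $s$ specified slots. In the true model this has probability at least
\[
1-(1-s\ell)^m\ge1-(1-q)^s,
\]
and the right side is its probability in the independent model. It thus suffices to treat the independent model.

Janson's inequality \cite[Theorem~2.18(ii)]{JLR} concerns a sum $Z=\sum_ra_rI_r$, where $I_r$ indicates that all elements of a nonempty set $S_r$ are open and elements are open independently. It states that
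\[
\p{Z=0}\le\exp\big(-(\E Z)^2/\Delta\big),\qquad\Delta=\sum_{S_r\cap S_{r'}\ne\emptyset}a_ra_{r'}\E I_rI_{r'}.
\]
(Nonnegative weights $a_r$ are allowed, by repeating sets and taking limits.) Let $b\le27k$ be the number of free positions. For each value $r$ of $\xi$, let $S_r$ be its set of $b$ free edge--slot pairs, and let $a_r=q^{-b}\p{\xi=r}$. Then $\E Z=1$. Allowing for the two orientations of each edge, (c) gives $\Delta\le\sum_{J\ne\emptyset}2^{|J|}/\lambda\le3^b/\lambda$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:repair}}

Fix a repairable $\omega$ and an ordered pair $x,y$ with no temporal path from $x$ to $y$ in $\omega$. With probability at least $\delta/4$ over $\Gamma$, there is such a path in $\omega+\Gamma$. Choose one. It uses a nonempty subsequence of the added contacts. Condition on the most likely set of indices of this subsequence, and orient its edges along the path.

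The result is a random route $\gamma$ consisting of single edges. By Proposition~\ref{prop:boosters}(a), it satisfies \eqref{eq:hyp}, with $A$ independent of $\omega,x,y$. Let $\xi$ be the route given by Lemma~\ref{lem:spread}.

Whichever fixed slots are revealed, the expected $\kappa$-mass of the used edges is at most $mp''=o(1)$. So with probability $1-o(1)$ this mass is $o(1)$, and we work on that event. By Lemma~\ref{lem:spread}(ii), the route $\xi$ then avoids used edges with probability $1-o(1)$, uniformly in $x,y$. We condition it to do so.

Suppose first that $qn/\log n\to\infty$, and reveal no slots. Since $w\le t^{-2}+1/(qn)$, Lemma~\ref{lem:janson} applies with $\lambda=c\min(t^2,qn)$. Here $\lambda/\log n\to\infty$, so a union bound over the pairs $x,y$ finishes the proof.

\subsubsection{Dense hosts}
It remains to treat a subsequence on which $qn\le C\log n$. Then $d\ge cn$, and $t$ has order $\log n$. The difficulty is that $\xi$ may rely on a sparse set of edges, such as the matching in $K_n\mathbin\square K_2$. Only $O(\log n)$ such edges appear in a slot, which is too few for a union bound. We will reveal them once and share them among all pairs.

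Call an edge \emph{light} if $\kappa(e)\ge qt^{-3/2}$. Each vertex lies on at most $t^{3/2}/(qn)\le t^{1/2}$ light edges. A sequence $f$ with no light edge has $w(f)\le2t^{-3/2}$, and $w(f)\le2$ always.

\begin{lem}\label{lem:partition}
If $d\ge cn$, the vertices can be partitioned into at most $C$ classes so that any two vertices of the same class are joined by at least $d^4/(2n)$ walks of length four.
\end{lem}

\begin{proof}
This is a form of weak regularity; compare \cite{LS}. Let $Q$ be the transition matrix of simple random walk, and let $\mathbf 1_u$ be the unit vector at $u$. The squares of the eigenvalues of $Q$ sum to $n/d$. Hence the projection $\Pi$ onto the eigenspaces with squared eigenvalue at least $d/(8n)$ has bounded rank.

The vectors $\sqrt n\,\Pi Q\mathbf 1_u$ are bounded, because $\|Q\mathbf 1_u\|^2=1/d$. So there is a partition into boundedly many classes on which $\|\Pi Q(\mathbf 1_u-\mathbf 1_{u'})\|^2\le1/(2n)$. Within a class,
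\[
\|Q^2(\mathbf 1_u-\mathbf 1_{u'})\|^2\le\frac1{2n}+\frac d{8n}\cdot\frac4d=\frac1n.
\]
Since $\|Q^2\mathbf 1_u\|^2\ge1/n$ for every $u$, it follows that $Q^4(u,u')=\langle Q^2\mathbf 1_u,Q^2\mathbf 1_{u'}\rangle\ge1/(2n)$.
\end{proof}

Along a subsequence, each ordered pair of classes is joined either by $o(n)$ light edges or by at least $cn$ of them. Call the pairs of the second kind \emph{rich}. Since $\kappa\le1/n$, the light edges outside rich pairs have total $\kappa$-mass $o(1)$.

Group the slots of each window into three blocks of nine, one for each edge of the corresponding walk of $\xi$. Reveal the fifth slot of each block. A light edge with a contact in such a slot is a \emph{bridge} for that slot. With probability $1-o(1)$:
\begin{itemize}
\item each revealed slot has at least $ct$ bridges for each rich pair;
\item the bridges of each revealed slot form a matching;
\item each vertex lies on at most $C\log n$ used edges.
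\end{itemize}
The first and third statements follow from Chernoff's bound. The second holds because the expected number of adjacent pairs of bridges is at most $Cntq^2=o(1)$. None of these events depends on $x$ or $y$.

Condition $\xi$ so that its light edges lie in rich pairs. Condition further on the most likely set of positions of the light edges and the most likely classes of their endpoints. This changes only the constants.

Deleting the light edges cuts $\xi$ into \emph{pieces}. A piece records the edges between two consecutive light positions. It also records its \emph{terminals}, namely the head of the preceding light edge and the tail of the following one, where these exist. We build a new random list $\xi'$ as follows.
\begin{enumerate}
\item Sample the pieces independently, each with its own law.
\item For each light position, with terminals $u,v$ before and after it, choose a uniform bridge $(u',v')$ in its block from the class of $u$ to the class of $v$.
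\item Join $u$ to $u'$, and $v'$ to $v$, by independent uniform walks of length four. Call these walks \emph{connectors}.
\end{enumerate}
A light edge is thus replaced by nine edges, which fill its block. Any other edge takes the first slot of its block. Each relation between consecutive edges of $\xi$ that the definition of a route requires lies within one piece, so $\xi'$ is a route.

We claim that, for every nonempty set $J$ of free positions,
\begin{equation}\label{eq:dense}
\p{\xi'_J=f}\le Cq^{|J|}t^{-3/2}.
\end{equation}
Consider first a piece. Prescribing $a\ge1$ of its edges has probability at most $Cq^at^{-3/2}$. Prescribing $a\ge0$ of its edges and $b\ge1$ of its terminals has probability at most $Cq^a(qt^{1/2})^b$. To see this, sum Lemma~\ref{lem:spread}(iii) over the light edges at those terminals.

Now consider a connector, given its endpoints. By Lemma~\ref{lem:partition}, prescribing $j$ of its three interior vertices has probability at most $Cn^{-j}\le C(q/t)^j$. So prescribing $a\in\{1,2,3\}$ of its edges has probability at most $Cq^at^{-a}$. Prescribing all four edges has probability at most $Cq^3t^{-3}$, and it also prescribes a terminal. Together with that terminal, it contributes $Cq^4t^{-5/2}$.

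Multiplying these bounds proves \eqref{eq:dense}, unless $J$ is a single edge of a connector. Such an edge either has two interior vertices, or has one interior vertex and one endpoint of the connector. A terminal takes each value with probability at most $C/n$, and an end of a bridge with probability at most $C/t$. So in this case the probability is at most $C/(nt)\le Cqt^{-2}$, and \eqref{eq:dense} follows.

A connector contains a used edge with probability $O(\log n/n)$, so we may condition all connectors to avoid used edges. Lemma~\ref{lem:janson} now applies with $\lambda=ct^{3/2}$. Again $\lambda/\log n\to\infty$, and a union bound over $x,y$ completes the proof of Proposition~\ref{prop:repair}, and with it that of Theorem~\ref{thm:main}. \qed

\subsection{Extension to first-passage percolation}

To prove Theorem~\ref{thm:lln}(ii), regard the time-stamps as lengths, and let $F(p)$ be the probability that the diameter is at most $p$. We show that the statement of Theorem~\ref{thm:main} holds for this $F$. That suffices, since $m$ times the shortest length on an edge converges to a standard exponential variable.

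The event is again a function of the variables $X_b$, and it is increasing in the set of present contacts. The bound \eqref{eq:log} holds because $j$ uniform lengths have sum at most $p$ with probability $p^j/j!$. The proof of Proposition~\ref{prop:boosters} applies without rounding. We take $p'=p$, and (b) now says that giving length zero to the $k$ contacts makes the diameter at most $p$ with probability at least $F(p)+\delta$. Accordingly, $\omega+\Gamma$ adds contacts of length zero. Only two definitions need further change.

\emph{Slots.} Put $\beta=\theta/4$ and $p''=(1+2\theta)p$. Mark each contact independently with probability $\beta$, and give each marked contact one of $27k$ colours uniformly. Multiply the lengths of the unmarked contacts by $1-\beta$, and let $\omega$ consist of those whose new length is at most $p$. Then $\omega$ is a copy of $\G(p)$. A slot consists of the marked contacts of one colour with length at most $\beta p/(27k)$, and a window is a group of $27$ slots. Each contact lies in at most one slot, and in a given one with probability $\ell=\beta^2p/(27k)^2$.

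\emph{Routes.} A path of length at most $p$ in $\omega+\Gamma$ is split by the added contacts into at most $k+1$ segments of $\omega$. Round their lengths up to multiples of $\beta p/(k+1)$. When extracting $\gamma$, condition on the most likely ordered list of added contacts' indices and rounded lengths $a_0,\dots,a_h$. In the definition of a route, require the successive connecting paths of $\omega$ to have lengths at most $a_0,\dots,a_h$. As before, each requirement involves only the two ends of one connecting path. The sum of the $a_j$ is at most $(1+\beta)p$.

Any path with $\omega$-length at most $(1+\beta)p$ and at most $27k$ contacts from slots has true length at most
\[
\frac{1+\beta}{1-\beta}\,p+\beta p\le p''.
\]
In Lemma~\ref{lem:janson} we use the event that such a path joins $x$ to $y$. Given the other edges, this event depends only on whether $e$ has a contact in some slot, so the comparison in that lemma remains valid. With these definitions, Lemmas~\ref{lem:small}, \ref{lem:spread}, \ref{lem:janson} and~\ref{lem:partition} and the proof of Proposition~\ref{prop:repair} are unchanged. They give the same contradiction with \eqref{eq:theta}. \qed

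\end{document}
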